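\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}_p}
\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\df}{\mathrm{def}}
\newcommand{\cd}{\mathrm{cd}\,}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Subgroups which meet all their conjugates]{Subgroups which meet all their conjugates in pro-$p$ groups of positive deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finitely generated closed subgroups $H$ of infinite index which meet all their conjugates nontrivially in a pro-$p$ group $\Gamma$ of positive deficiency. They exist only if $\df(\Gamma)=1$ and $\Gamma$ is a duality group of dimension~$2$, and they are of exactly two kinds. Either $H$ contains a normal subgroup $Z\cong\Z$ of $\Gamma$ with $\Gamma/Z$ virtually free, or $H$ is a nonabelian free pro-$p$ group whose product with a procyclic subgroup is an open subgroup of $\Gamma$. This removes the normality hypothesis from a theorem of Hillman and Schmidt. The second kind occurs in groups having no nontrivial finitely generated normal subgroup of infinite index, even virtually.
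\end{abstract}

\maketitle

We shall call a subgroup $H$ of a group $G$ \emph{s-normal} if $H\cap gHg^{-1}\neq1$ for every $g\in G$. Any subgroup containing a nontrivial normal subgroup has this property. The term is usually reserved for the case in which all the intersections are infinite. Under that assumption Peterson and Thom \cite{PT} showed that a countable group with a finitely generated s-normal subgroup of infinite index has vanishing first $L^2$-Betti number. If the group is finitely presentable, its deficiency (the largest excess of generators over relations) is then at most $1$.

\medskip
Let $\Gamma$ be a finitely presentable pro-$p$ group with $\df(\Gamma)\geq1$. Hillman and Schmidt \cite{HS} proved that if $N$ is a nontrivial finitely generated closed \emph{normal} subgroup of infinite index, then $\df(\Gamma)=1$, $\Gamma$ is a duality group of dimension $2$, $N$ is free and $\Gamma/N$ is virtually free; moreover $N\cong\Z$ unless $\Gamma/N$ is virtually $\Z$. Grunewald, Jaikin-Zapirain, Pinto and Zalesskii \cite{GJPZ} extended this to finitely generated normal subgroups of profinite groups. For a finitely generated subgroup of infinite index which only contains an infinite normal subgroup, the equality $\df(\Gamma)=1$ follows from Theorem 1.1 of \cite{GGK}. As far as we know, the subgroup has not been described even in that case.

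We shall determine all finitely generated closed s-normal subgroups $H$ of infinite index in $\Gamma$ (Theorem \ref{main}). If there is one, then $\df(\Gamma)=1$ and $\Gamma$ is a duality group of dimension $2$. Either $H$ contains a normal subgroup $Z\cong\Z$ of $\Gamma$ with $\Gamma/Z$ virtually free, or $H$ is free and nonabelian and the set $\gen{t}H$ is an open subgroup for some $t\in\Gamma$. Each alternative implies s-normality, so the hypothesis is necessary as well as sufficient. For normal $H$ the second alternative says that $\Gamma/H$ is virtually $\Z$. There are two corollaries. The first treats normal subgroups which need not be finitely generated. The second identifies the groups of positive deficiency having infinitely many open subgroups with a bounded number of generators. Finally we construct a group to which our theorem applies, although none of its open subgroups satisfies the hypothesis of \cite{HS}. In the proof of Theorem \ref{main} the theorem of \cite{HS} is used only for $N\cong\Z$.

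\medskip
From now on subgroups and submodules are closed and generation is topological. For a pro-$p$ group $G$ we write $\Phi(G)$ for the Frattini subgroup, $\Lambda_G=\F[[G]]$, and $I_G$ for the augmentation ideal. Modules are profinite left $\Lambda_G$-modules. We put $h_i(G;M)=\dim H_i(G;M)$ and $M_G=H_0(G;M)$, and omit trivial coefficients $\F$. Thus $d(G)=h_1(G)$ is the minimal number of generators, and the $i$th term of a minimal free resolution of $M$ has rank $h_i(G;M)$. We use freely the lemmas of Shapiro and Nakayama, and the fact that homology commutes with inverse limits of groups and modules. (See \cite{RZ}.) The next proposition collects standard facts. (See 3.9.4, 3.3.15, 3.3.16 and 3.4.6 of \cite{NSW}, and \S I.3.3 of \cite{Se}.)

\begin{proposition}\label{standard}
Let $G$ be a finitely presentable pro-$p$ group, and let $U$ range over its open subgroups.
\begin{enumerate}[\rm(a)]
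\item $\df(G)=d(G)-h_2(G)$.
\item $\df(U)-1\geq[G:U](\df(G)-1)$. If equality holds for all $U$ then $\cd G\leq2$.
\item If $\cd G\leq2$ then $G$ is torsion-free and the corestriction from $H^2(U)$ to $H^2(G)$ is onto.
\item If $\cd G=2$ and $\varprojlim H^i(U)=0$ for $i=0,1$, the limit being taken over corestrictions, then $G$ is a duality group of dimension $2$.\qed
\end{enumerate}
\end{proposition}

If $V\leq U$ are open in $G$ then $h_i(V;M)\leq[U:V]h_i(U;M)$, since $\F[U/V]\otimes M$ is filtered by $[U:V]$ copies of $M$. When $h_i(G;M)$ is finite we may therefore define, as in \cite{JS},
\[
\beta_i(G;M)=\lim_U\frac{h_i(U;M)}{[G:U]}=\inf_U\frac{h_i(U;M)}{[G:U]}.
\]
Clearly $\beta_i(U;M)=[G:U]\beta_i(G;M)$. If $M$ is generated by finitely many elements, each fixed by an infinite subgroup, then $\beta_0(G;M)=0$. Indeed $h_0(U;\F[[G/L]])=[G:UL]$ for $U$ open and normal.

We shall say that a finitely presentable pro-$p$ group $\Gamma$ is \emph{critical} if $\df(\Gamma)\geq1$ and the rank gradient $\beta_1(\Gamma)$ is $0$. A group of positive deficiency maps onto $\Z$, and so is infinite.

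\begin{lemma}\label{crit}
Let $\Gamma$ be critical. Then $\cd\Gamma\leq2$, all open subgroups are critical and have deficiency $1$, and $d(U)\leq d(V)$ for open subgroups $V\leq U$. If $\Gamma$ is not virtually $\Z$ then it is a duality group of dimension $2$.
\end{lemma}

\begin{proof}
By Proposition \ref{standard}(b), $0\leq\df(U)-1\leq\beta_1(U)=0$ for every open $U$, and so $\cd\Gamma\leq2$. Since $d(U)=h_2(U)+1$, the inequality $d(U)\leq d(V)$ follows from Proposition \ref{standard}(c).

Suppose that $\Gamma$ is not virtually $\Z$. Having deficiency $1$, it is not free, so $\cd\Gamma=2$. The limit in Proposition \ref{standard}(d) vanishes for $i=0$ because $\Gamma$ is infinite. Suppose that an element of the limit for $i=1$ has nonzero component in $H^1(U)$. The limit is $H^1(U;\Lambda_U)$, so there is a $\Lambda_U$-linear map $I_U\to\Lambda_U$ whose image does not lie in $I_U$. This map is onto, and hence $I_U\cong\Lambda_U\oplus J$, where $J$ is its kernel. For $V$ open in $U$ we have $h_0(V;I_U)=d(V)+[U:V]-1$. Thus $\beta_0(U;I_U)=1$, whence $\beta_0(U;J)=0$ and $\beta_0(U;\Lambda_U/J)=1$. As $\beta_0$ is an infimum, $J$ maps to $0$ in $\F[U/V]$ for every open normal $V$. Then $J=0$ and $d(U)=1$, contrary to assumption.
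\end{proof}

Our relations will come from fixed vectors. Let $S$ be a pro-$p$ group and $M$ a module with $M_S$ finite. The projection $M\to M_S$ induces
\[
\kappa:H_1(S;M)\longrightarrow H_1(S;M_S)=M_S\otimes H_1(S).
\]
Bars will denote images in $M_S$ and in $H_1(S)=S/\Phi(S)$. If $s\in S$ fixes $e\in M$, naturality for the map of pairs $(\gen{s},\F)\to(S,M)$ sending $1$ to $e$ gives
\begin{equation}\label{fixed}
\bar e\otimes\bar s\in\mathrm{Im}\,\kappa.
\end{equation}
Hence, for $\theta\in H^1(S)$, the map $(1\otimes\theta)\kappa:H_1(S;M)\to M_S$ is onto whenever $M$ is generated by elements each of which is fixed by some $s$ with $\theta(s)=1$.

When a group $W$ acts on a set we write $W_x$ for the stabilizer of $x$, and $W_{xy}=W_x\cap W_y$. Thus $H$ is s-normal in $G$ if and only if $G_{xy}\neq1$ for all $x,y\in G/H$.

\begin{lemma}\label{baire}
Let $H$ be an s-normal subgroup of infinite index in a finitely generated pro-$p$ group $G$, let $X=G/H$, and let $O$ be a nonempty open subset of $X\times X$. Then there are an open subgroup $W$, distinct $W$-orbits $B,B'$ with $B\times B'\subseteq O$, and $\theta\in H^1(W)$ which is nonzero on $W_{xy}$ for all $(x,y)\in B\times B'$.
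\end{lemma}

\begin{proof}
As $X$ has no isolated points we may assume that $O$ misses the diagonal. For $E$ open in $G$ and $\theta\in H^1(E)$ let $C(E,\theta)$ be the set of pairs fixed by some element of $\theta^{-1}(1)$. These countably many sets are closed, by compactness. They cover $X\times X$: if $s\neq1$ fixes a pair, take $E=\gen{s}V$, where $V$ is open and normal and $s\notin V$. By Baire's Theorem some $O\cap C(E,\theta)$ is a neighbourhood of a pair $(x_0,y_0)$. Choose open subgroups $A\geq E_{x_0}$ and $A'\geq E_{y_0}$ of $E$ such that $Ax_0\times A'y_0$ lies in this neighbourhood. Put $W=A\cap A'$, $B=Wx_0$ and $B'=Wy_0$. For $(x,y)\in B\times B'$ we have $E_x\leq A$ and $E_y\leq A'$, and so $E_{xy}=W_{xy}$. The restriction of $\theta$ to $W$ is as required.
\end{proof}

\begin{theorem}\label{bound}
Let $\Gamma$ be a finitely presentable pro-$p$ group with $\df(\Gamma)\geq1$. If $\Gamma$ has a finitely generated s-normal subgroup $H$ of infinite index then $\Gamma$ is critical.
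\end{theorem}

\begin{proof}
Let $X=\Gamma/H$ and let $W,B,B',\theta$ be as in Lemma \ref{baire}. We first show that $L=W_{xy}$ is infinite for $(x,y)\in B\times B'$. The groups $P=W_x$ and $Q=W_y$ are finitely generated and of infinite index in $W$. Let $A\geq P$ and $A'\geq Q$ be open in $W$, and put $U=A\cap A'$ and $\delta=d(P\cap U)+d(Q\cap U)$. The kernel $M$ of the augmentation $\F[[Ux\sqcup Uy]]\to\F$ gives an exact sequence
\begin{multline*}
H_2(U)\to H_1(U;M)\to H_1(P\cap U)\oplus H_1(Q\cap U)\\
\to H_1(U)\to M_U\to\F^2.
\end{multline*}
Now $M$ is generated by the differences $y'-x'$ with $x'\in Ux$ and $y'\in Uy$, and $W_{x'y'}\leq A\cap A'=U$. By \eqref{fixed}, $(1\otimes\theta)\kappa$ is onto. Hence
\[
d(U)-\delta\leq h_0(U;M)\leq h_1(U;M)\leq h_2(U)+\delta,
\]
and $\df(U)\leq2\delta$. Schreier's inequality gives $d(P\cap U)\leq d(P)[A:U]$, and similarly for $Q$. Therefore
\[
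\frac{\df(U)}{[W:U]}\leq\frac{2d(P)}{[W:A]}+\frac{2d(Q)}{[W:A']}.
\]
As $A$ and $A'$ shrink to $P$ and $Q$ the right side tends to $0$, and $U$ eventually lies in any given open subgroup $V$ with $L\leq V\leq W$. Hence $\df(V)=1$ for all such $V$, by Proposition \ref{standard}(b).

In particular $\df(W)=1$, so with $\Lambda=\Lambda_W$ there is an exact sequence
\[
0\to\Pi\to\Lambda^r\to\Lambda^{r+1}\to\Lambda\to\F\to0.
\]
For $S\leq W$ let $C_S$ be the complex of $S$-coinvariants of the three free terms. Then $H_i(C_S)=H_i(S)$ for $i\leq1$, and
\[
0\to H_3(S)\to\Pi_S\to H_2(C_S)\to H_2(S)\to0
\]
is exact. For $V$ as above $C_V$ has Euler characteristic $0$, and so $\dim H_2(C_V)=d(V)-1=h_2(V)$. Thus $\Pi$ maps to $0$ in $(\Lambda^r)_V$. In the limit it maps to $0$ in $(\Lambda^r)_L$, whence $\Pi_L\cong H_3(L)$. If $L$ were finite then $\Pi$ would be finite, by Nakayama's Lemma, and so would be fixed by an open subgroup. But no nonzero element of $\Lambda$ is fixed by an open subgroup, for its coefficients in each $\F[W/V]$, with $V$ small, are sums of $p$ equal terms. So $\Pi=0$ and $W$ would be torsion-free, although $\theta|_L\neq0$. Hence $L$ is infinite.

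By Lemma \ref{baire} the pairs with infinite stabilizer are therefore dense in $X\times X$. So the elements $g$ with $H\cap gHg^{-1}$ infinite are dense in $\Gamma$, and any open subgroup $U\geq H$ is generated by finitely many of them. The corresponding differences $gH-H$ generate the kernel $\Delta$ of $\F[[U/H]]\to\F$, whence $\beta_0(U;\Delta)=0$. The exact sequences $H_1(V;\F[[U/H]])\to H_1(V)\to\Delta_V$, for $V$ open in $U$, now give
\[
[\Gamma:U]\beta_1(\Gamma)=\beta_1(U)\leq h_1(U;\F[[U/H]])=d(H).
\]
As $[\Gamma:U]$ is unbounded, $\beta_1(\Gamma)=0$.
\end{proof}

The estimate for $\delta$ is that of Lemma 3.1 of \cite{Sh}, and the last paragraph follows the idea of \cite{PT}. To describe $H$ we need an upper bound for numbers of relations. The next lemma is modelled on the monotonicity of $\beta_1$ over Demushkin groups \cite{JS}, and on the use of the second $L^2$-Betti number to prove coherence in \cite{JL}.

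\begin{lemma}\label{mono}
Let $\Gamma$ be critical, and let $M$ be a finitely presented $\Lambda_\Gamma$-module with $H_2(\Gamma;M)=0$ and $\beta_1(\Gamma;M)=0$. If $S\leq\Gamma$ and $M'$ is a finitely generated $\Lambda_S$-submodule of $M$, then $h_1(S;M')\leq h_0(S;M')$. In particular, every finitely generated subgroup of $\Gamma$ is finitely presentable, with deficiency $\geq0$.
\end{lemma}

\begin{proof}
For $V$ open and normal in $\Gamma$ put $U=SV$ and $N=M'+I_VM$. This is a $\Lambda_U$-submodule of finite codimension in $M$. Since $M$ has projective dimension $\leq1$ and $H_3(U;M/N)=0$, we have $H_2(U;N)=0$. For $T$ open in $U$,
\[
h_1(T;N)\leq h_1(T;M)+h_2(T)\dim(M/N).
\]
As $h_2(T)<d(T)$, it follows that $\beta_1(U;N)=0$.

Let $n=h_0(S;M')$, and let $m\leq h_1(S;M')$ be a non-negative integer. Since $H_1(S;M')=\varprojlim_V H_1(U;N)$, we may fix $V$ so that the map $H_1(S;M')\to H_1(U;N)$ has rank $\geq m$. Take a minimal presentation $0\to R\to\Lambda_S^n\to M'\to0$ and a minimal free resolution $0\to P_1\to P_0\to N\to0$ over $\Lambda_U$. Lift the inclusion $M'\subseteq N$ to a $\Lambda_S$-linear map $f:\Lambda_S^n\to P_0$. Then $f(R)\subseteq P_1$, and the induced map $R_S\to(P_1)_U$ is the above map on $H_1$. So some $m$ elements of $f(R)$ form a basis of a direct summand $P'$ of $P_1$. But $P'$ lies in an $n$-generator $\Lambda_U$-submodule of $P_0$. Hence $P'_T\to(P_0)_T$ has rank at most $n[U:T]$, and its kernel embeds in $H_1(T;N)$. Thus $h_1(T;N)\geq(m-n)[U:T]$ for all $T$, and so $m\leq n$.

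For the last assertion take $M=I_\Gamma$ and $M'=I_S$, noting that $H_i(T;I_\Gamma)=H_{i+1}(T)$ for $i\geq1$.
\end{proof}

We shall call a subgroup \emph{virtually normal} if its normalizer is open. The following theorem is the central step. It is proved by playing the four sides of a quadrilateral in $\Gamma/H$ against each other.

\begin{theorem}\label{drop}
Let $H$ be a finitely generated s-normal subgroup of infinite index in a critical group $\Gamma$. Suppose that $H$ contains no virtually normal subgroup of $\Gamma$ isomorphic to $\Z$. Then every open subgroup $U\geq H$ has elements $g_1,g_2,g_3$ such that $\df\gen{H,g_1,g_2,g_3}<\df(H)$.
\end{theorem}

\begin{proof}
Suppose that $U$ has no such elements. Since $H_2(H)$ is finite, by Lemma \ref{mono}, we may shrink $U$ so that $H_2(H)\to H_2(U)$ is injective. We may then assume that $\Gamma=U$. Let $X=\Gamma/H$ and let $W,B,B',\theta$ be as in Lemma \ref{baire}. After a translation the point $x_1=H$ lies in $B$. Fix $x_2\in B'$, and let $x_3\in B\setminus\{x_1\}$ and $x_4\in B'\setminus\{x_2\}$ be arbitrary. Read indices modulo $4$. Let $s_j\in W$ be any element which fixes $x_j$ and $x_{j+1}$ and has $\theta(s_j)=1$. We claim that $S=\gen{s_1,s_2,s_3,s_4}$ is procyclic.

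Write $x_{i+1}=g_iH$ for $i=1,2,3$, and put $K=\gen{H,g_1,g_2,g_3}$. The kernel $M$ of $\F[[\Gamma/H]]\to\F[[\Gamma/K]]$ is generated by the three elements $x_{i+1}-x_1$. Their stabilizers are nontrivial, hence infinite, so $\beta_0(\Gamma;M)=0$. Since $H_3(K)=0$ and $H_2(H)\to H_2(K)$ is injective, the long exact sequence gives $H_2(\Gamma;M)=0$ and
\[
h_1(\Gamma;M)-h_0(\Gamma;M)=\df(H)-\df(K)\leq0.
\]
So $M$ has a resolution $0\to\Lambda_\Gamma^a\to\Lambda_\Gamma^b\to M\to0$ with $a\leq b$. Then $h_1(T;M)\leq h_0(T;M)$ for all open $T$, and $\beta_1(\Gamma;M)=0$.

Let $M'$ be the $\Lambda_S$-submodule of $M$ generated by the four elements $e_j=x_{j+1}-x_j$. By \eqref{fixed} the map $(1\otimes\theta)\kappa:H_1(S;M')\to M'_S$ is onto, and so by Lemma \ref{mono} it is bijective. For $\eta\in H^1(S)$ let $T_\eta$ be the composite of its inverse with $(1\otimes\eta)\kappa$. Then $T_\eta$ is an endomorphism of $M'_S$, and \eqref{fixed} gives
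\begin{equation}\label{eigen}
T_\eta\bar e_j=\eta(s_j)\bar e_j\qquad(j=1,\dots,4).
\end{equation}
The characteristic function of an $S$-invariant open and closed subset of $X$ defines a linear form on $\F[[X]]_S$, and hence on $M'_S$. Using $B$ we see that each $\bar e_j$ is nonzero.

If $S$ is not procyclic then the $\bar s_j$ are not all equal, so $\eta(s_{j-1})\neq\eta(s_j)$ for some $\eta$ and $j$. The relation $\bar e_1+\bar e_2+\bar e_3+\bar e_4=0$ splits according to the eigenvalues of $T_\eta$, and no part can have just one term. Hence
\[
\bar e_j+\bar e_k=0=\bar e_{j-1}+\bar e_l,\qquad\text{where }\{k,l\}=\{j+1,j+2\}.
\]
Since \eqref{eigen} holds for all $\eta$, this forces $\bar s_k=\bar s_j$ and $\bar s_l=\bar s_{j-1}$. Therefore $S=\gen{s_{j-1},s_j}$, and so $S$ fixes $x_j$. For a small open normal subgroup $V$ the set $Vx_j$ is then $S$-invariant and contains none of the other three points. The corresponding linear form is $-1$ on $\bar e_j$ and $0$ on $\bar e_k$. This contradiction proves the claim.

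As $\theta(s_j)=1$, each $s_j$ generates $S$. Thus $s_1\in\gen{s_3}$, and $s_1$ fixes $x_3$ and $x_4$. The possible choices of $s_1$ generate $Z=W_{x_1x_2}$. Hence $Z$ is a nontrivial subgroup of $\gen{s_3}$, and $Z\cong\Z$. Since $x_3$ and $x_4$ were arbitrary, $Z$ is the kernel of the action of $W$ on $B\cup B'$. So $Z\leq H$ is normal in $W$, contrary to hypothesis.
\end{proof}

We shall say that a subgroup $H$ of a critical group is \emph{bounded} if $d(U)$ is bounded as $U$ ranges over the open subgroups containing $H$. By Lemma \ref{crit} it is enough that, for some $n$, each such $U$ should contain an open subgroup with at most $n$ generators. An open subgroup $H\cap V$ of a bounded subgroup $H$ is bounded, because $d(U\cap V)\leq[\Gamma:V]d(U)$.

\begin{theorem}\label{product}
Let $H$ be a nontrivial bounded subgroup of infinite index in a critical group $\Gamma$. Then $H$ is free of finite rank, and $d(U)\leq d(H)+1$ for all open $U\geq H$. Moreover there is an open subgroup $V$ such that, for every $t\in V\setminus H$, the set $\gen{t}H$ is an open subgroup and $\gen{t}\cap H=1$.
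\end{theorem}

\begin{proof}
Let $r$ be the maximum of $h_2(U)=d(U)-1$ over open $U\geq H$. Then $H^1(H)=\varinjlim H^1(U)$ is finite. By Lemma \ref{crit} there is an open $U_0\geq H$ such that, for all open $U$ between $H$ and $U_0$, we have $h_2(U)=r$ and $H^1(U)\to H^1(H)$ is onto. The corestrictions between the groups $H^2(U)$ are onto, hence bijective. Since $\mathrm{cor}\circ\mathrm{res}$ is multiplication by the index, the restrictions to proper subgroups in this family are $0$. Thus $H^2(H)=0$ and $H$ is free.

For such a $U$ the group $E=U/H\Phi(U)$ is elementary abelian of rank $c=r+1-d(H)$, and $1\leq c\leq r$. A minimal resolution of $\F$ over $\Lambda_U$ presents $H^2(H\Phi(U))=H^2(U;\F[E])$ as the cokernel of an $\F[E]$-linear map $\F[E]^{r+1}\to\F[E]^r$ with image in $I_E^{\oplus r}$. The cokernel has dimension $r$, so the image is all of $I_E^{\oplus r}$. This module needs $rc$ generators. Hence $rc\leq r+1$, and as $c\leq r$ this forces $c=1$ and $r=d(H)$. The first assertion is proved. We see also that the open subgroups between $H$ and $U_0$ form a single chain $U_0>U_1>\cdots$, with $U_{i+1}=H\Phi(U_i)$ of index $p$ in $U_i$.

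For a finite $\Lambda_{U_0}$-module $A$ let $\mathcal H^j(A)=\varprojlim_iH^j(U_i;A)$, the limit being taken over corestrictions. All the terms are finite, so these functors have long exact sequences. We have $\mathcal H^3=0$ and $\dim\mathcal H^2(\F)=r$. We claim that $\mathcal H^1(\F)\neq0$. Otherwise induction on $\dim A$ gives $\dim\mathcal H^2(A)=r\dim A$ for all $A$. Take $A=\F[U_0/U']$, where $U'$ is a maximal subgroup of $U_0$ not containing $H$. Then $H^2(U_i;A)=H^2(U_i\cap U')$. The first assertion, applied to the bounded subgroup $H\cap U'$, gives
\[
h_2(U_i\cap U')\leq d(H\cap U')=p(r-1)+1<pr
\]
for all $i$. So $\dim\mathcal H^2(A)<pr$, and the claim follows.

After discarding finitely many $U_i$ and renumbering, we thus have nonzero classes $\xi_i\in H^1(U_i)$ with $\mathrm{cor}\,\xi_{i+1}=\xi_i$ for all $i\geq0$. The transfer to $U_{i+1}$ of an element $s\in U_i\setminus U_{i+1}$ is $s^p$, so
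\begin{equation}\label{transfer}
\xi_{i+1}(s^p)=\xi_i(s)\qquad(s\in U_i\setminus U_{i+1}).
\end{equation}
Let $V=\Phi(U_0)\leq U_1$, and let $\alpha_i\in H^1(U_i)$ have kernel $U_{i+1}$. Some element of $H^1(U_0)$ agrees with $\xi_i$ on $H$, and their difference on $U_i$ is a multiple of $\alpha_i$. Hence $\xi_i=\lambda_i\alpha_i$ on $V\cap U_i$, for some $\lambda_i\in\F$. For $i\geq1$ choose $s\in U_{i-1}$ outside the two proper subgroups $U_i$ and $\mathrm{Ker}\,\xi_{i-1}$. Then $s^p\in V\cap U_i$ and $\xi_i(s^p)\neq0$, so $\lambda_i\neq0$. Thus, for $i\geq1$, an element of $V\cap U_i$ lies outside $U_{i+1}$ if and only if $\xi_i$ is nonzero on it.

Let $t\in V\setminus H$. Then $t\in U_i\setminus U_{i+1}$ for some $i\geq1$. By \eqref{transfer} and induction, $t^{p^k}\in U_{i+k}\setminus U_{i+k+1}$ for all $k$. Hence $\gen{t}\cap H=1$ and $\gen{t}U_{i+k}=U_i$ for all $k$. By compactness $\gen{t}H=U_i$.
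\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely presentable pro-$p$ group with $\df(\Gamma)\geq1$, and let $H$ be a finitely generated subgroup of infinite index. Then $H\cap gHg^{-1}\neq1$ for all $g\in\Gamma$ if and only if one of the following holds:
\begin{enumerate}[\rm(i)]
\item $H$ contains a normal subgroup $Z\cong\Z$ of $\Gamma$, and $\Gamma/Z$ is virtually free;
\item $H$ is a nonabelian free pro-$p$ group, and there is a subgroup $\gen{t}\cong\Z$ such that $\gen{t}\cap H=1$ and $\gen{t}H$ is an open subgroup.
\end{enumerate}
In both cases $\df(\Gamma)=1$, $\Gamma$ is a duality group of dimension $2$, and all finitely generated subgroups of $\Gamma$ are finitely presentable.
\end{theorem}

\begin{proof}
Suppose that $H$ is s-normal. Then $\Gamma$ is critical, by Theorem \ref{bound}. As $\Gamma$ is torsion-free, all the groups $H\cap gHg^{-1}$ are infinite, and $\Gamma$ is not virtually $\Z$. The last sentence of the theorem follows from Lemmas \ref{crit} and \ref{mono}. If $Z\cong\Z$ is any virtually normal subgroup of $\Gamma$ then, by \cite{HS}, $Z$ is normal in an open subgroup $W$ such that $F=W/Z$ is free and nontrivial. We keep this notation.

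Assume first that $H$ contains such a $Z$, and let $g\in\Gamma$. The image of $W\cap gZg^{-1}$ in $F$ is procyclic and virtually normal. If $F$ is nonabelian this image is trivial, by \cite{HS}, since open subgroups of $F$ have deficiency $\geq2$. If $F\cong\Z$ then $H\cap W=Z$, because $H$ has infinite index; so $Z$ is open in $H$, while $H\cap gHg^{-1}$ is infinite. In either case $Z\cap gZg^{-1}$ is open in $Z$. The finitely many conjugates of $Z$ therefore meet in a normal subgroup isomorphic to $\Z$. The quotient is virtually free, by \cite{HS}, and (i) holds.

Assume next that $H$ contains no such $Z$. Then $H$ is not procyclic. For otherwise each $g\in\Gamma$ would conjugate some $H^{p^m}$ to some $H^{p^n}$. Here $m=n$, as a subgroup of a profinite group is not conjugate to a proper subgroup of itself. By Baire's Theorem some $H^{p^n}$ would then be virtually normal.

We show that $H$ is bounded. If $\Gamma$ has a virtually normal subgroup $Z\cong\Z$ then $H\cap Z=1$. So $H'=H\cap W$ embeds in $F$ as a finitely generated s-normal subgroup. The image is open: this is clear if $F\cong\Z$, and otherwise follows from Theorem \ref{bound}. The groups $H'Z^{p^i}$ are therefore open. Each has at most $d(H')+1$ generators, and every open $U\geq H$ contains one of them.

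If $\Gamma$ has no such subgroup $Z$, let $U\geq H$ be open. Any subgroup containing $H$ is s-normal. So, starting from $H$, we may apply Theorem \ref{drop} repeatedly within $U$ as long as the index remains infinite. Each step adds three generators and lowers the deficiency. The deficiency is at most $d(H)$ at the start and is never negative, by Lemma \ref{mono}. Hence we reach an open subgroup of $U$ with at most $4d(H)$ generators. In both cases $H$ is bounded, and Theorem \ref{product} gives (ii).

Conversely, (i) plainly implies that $H$ is s-normal. If (ii) holds then each open subgroup between $H$ and $\gen{t}H$ has the form $\gen{t^{p^i}}H$, and so has at most $d(H)+1$ generators. Thus $\Gamma$ is critical and $H$ is bounded. Let $V$ be as in Theorem \ref{product}, and suppose that a conjugate $K$ of $H$ meets $H$ trivially. Choose $s\neq1$ in $K\cap V$. Then $\gen{s}=K\cap\gen{s}H$ is open in $K$, which is impossible in a nonabelian free pro-$p$ group.
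\end{proof}

\begin{cor}\label{normal}
Let $\Gamma$ be a finitely presentable pro-$p$ group, and let $N\neq1$ be a normal subgroup contained in a finitely generated subgroup $H$ of infinite index. Then $\df(\Gamma)\leq1$. If $\df(\Gamma)=1$ then $N$ is free, and either $N\cong\Z$ and $\Gamma/N$ is virtually free, or $H$ is free and $\gen{t}H$ is an open subgroup for some $t\in\Gamma$.
\end{cor}

\begin{proof}
We may assume that $\df(\Gamma)\geq1$. Theorem \ref{main} applies, and only case (i) needs comment. Let $F$ be a free open subgroup of $\Gamma/Z$. The subgroup $F\cap(H/Z)$ is finitely generated and of infinite index in $F$. It is not s-normal in $F$, by Theorem \ref{main}, since $\cd F=1$. Hence $F\cap(NZ/Z)=1$. So $N$ is virtually $\Z$ and of finite cohomological dimension, and therefore $N\cong\Z$. Then $\Gamma/N$ is virtually free, by \cite{HS}.
\end{proof}

\begin{cor}\label{rank}
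Let $\Gamma\not\cong\Z$ be a finitely presentable pro-$p$ group with $\df(\Gamma)\geq1$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\Gamma$ has a finitely generated s-normal subgroup of infinite index;
\item $\Gamma$ has an open subgroup $\gen{t}H$, where $H$ is free of finite rank, $\gen{t}\cong\Z$ and $\gen{t}\cap H=1$;
\item for some $n$, infinitely many open subgroups $U$ have $d(U)\leq n$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main} shows that (a) implies (b), since an extension with free quotient splits. The open subgroups between $H$ and $\gen{t}H$ show that (b) implies (c).

If (c) holds then $\Gamma$ is critical, and the condition $d(U)\leq n$ passes to larger open subgroups. By K\"onig's Lemma there is an infinite descending chain of such subgroups. Its intersection $H$ is bounded and of infinite index. If $H$ is not procyclic then (a) follows from Theorems \ref{product} and \ref{main}. If $H=1$ then $d(U)\leq n$ for all open $U$. If $H\cong\Z$ then $d(U)\leq2$ for all open $U$, by Theorem \ref{product} applied to $H\cap U$. In these two cases every subgroup of $\Gamma$ is finitely generated, and the kernel of an epimorphism $\Gamma\to\Z$ satisfies (a).
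\end{proof}

The obvious instances of (b) are the semidirect products $H\rtimes\Z$ and $\Z\rtimes H$. There are others, not commensurable with these.

\begin{proposition}\label{example}
For every $p$ there is a pro-$p$ group $\Gamma$ of deficiency $1$ such that
\begin{enumerate}[\rm(a)]
\item some free subgroup $H$ of rank $2$ and infinite index contains a nontrivial normal subgroup of $\Gamma$;
\item no open subgroup of $\Gamma$ has a nontrivial finitely generated normal subgroup of infinite index.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be free on $t,x,y$, and let
\[
\varphi:F\to Q=\gen{t,x\mid xtx^{-1}=t^{1+p^2}}\cong\Z\rtimes\Z
\]
be the epimorphism killing $y$. Let $K=\mathrm{Ker}\,\varphi$, and let $J\geq K$ be the normal closure of $\{t,y\}$, so that $F/J\cong\Z$. Put $P=\Phi(K)\cap(1+I_F^3)$. For $(u,v)\in P\times P$ let $\Gamma$ be the quotient of $F$ by the relators
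\[
\rho_1=xtx^{-1}t^{-1-p^2}u,\qquad\rho_2=yty^{-1}t^{-1}v,
\]
and let $H=\gen{x,y}\leq\Gamma$. The relators lie in $K\cap\Phi(F)$, so $\Gamma$ maps onto $Q$, $H$ has infinite index and $d(H)=2$.

In $\Lambda_\Gamma$ the element $t-1$ commutes with $x-1$ and $y-1$ modulo $I_\Gamma^3$. So each $I_\Gamma^n/I_\Gamma^{n+1}$ is spanned by products $(t-1)^jw$, with $w$ a monomial in $x-1$ and $y-1$. Hence $\F[[\gen{t}]]$ maps onto $\Lambda_\Gamma/\Lambda_\Gamma I_H=\F[[\Gamma/H]]$, that is, $\Gamma=\gen{t}H$. Since $\gen{t}$ embeds in $Q$ and meets $\gen{x}$ trivially there, $H$ contains the kernel of $\Gamma\to Q$. This kernel contains $y\neq1$. Also $J/\Phi(J)$ is free of rank $2$ over $\F[[F/J]]$ and $\rho_2\in\Phi(J)$. So the image $\bar J$ of $J$ in $\Gamma$ is not finitely generated.

We now choose $(u,v)$. For $R$ open and normal in $F$ let $A=\Q[F/R]$. The relation module sequence and Maschke's Theorem give $R^{ab}\otimes_{\Z}\Q\cong\Q\oplus A^2$. Let $Y$ be the subspace spanned by the image of $K\cap R$. The quotient by $Y$ is the trivial module $\varphi(R)^{ab}\otimes_{\Z}\Q\cong\Q$, so $Y\cong A^2$. Let $O_R$ be the set of $(u,v)$ for which either some $\rho_i\notin R$, or $\rho_1$ and $\rho_2$ lie in $R$ and generate $Y$ over $A$. This set is open in $P\times P$.

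It is also dense. Suppose that $\rho_1,\rho_2\in R$. High $p$-power powers of elements of $K$ lie in $P$, so there are $a,b\in P\cap R$ whose images form an $A$-basis of $Y$. Let $f$ be the $A$-endomorphism of $Y$ sending $a,b$ to $\rho_1,\rho_2$. Replacing $(u,v)$ by $(ua^\lambda,vb^\lambda)$, with $\lambda\in\Z$, replaces $f$ by $f+\lambda$. This is invertible for all but finitely many $\lambda$.

By Baire's Theorem we may choose $(u,v)$ in all the sets $O_R$. Then $U^{ab}$ has $\Z$-rank $1$ for every open normal subgroup $U$ of $\Gamma$. Suppose that an open subgroup has a nontrivial finitely generated normal subgroup $N$ of infinite index. By \cite{HS}, $U/(U\cap N)$ is free and nontrivial for sufficiently small $U$. It must then be $\Z$, and so $U\cap N=U\cap\bar J$. This makes $\bar J$ finitely generated, a contradiction. Thus (b) holds. Finally, Theorem \ref{main} applies to $H$, and (b) excludes case (i). So $\df(\Gamma)=1$ and $H$ is free.
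\end{proof}

\medskip
The hypothesis of Corollary \ref{normal} goes back to Karrass and Solitar \cite{KS}, who showed that it cannot be met in a discrete free group. The corresponding statement for infinite normal subgroups of pro-$p$ groups of positive rank gradient is in \cite{GGK}, where closely related arguments are attributed to Ab\'ert and Nikolov and to Shusterman. Like the theorem of \cite{PT}, these results say that the subgroups in question do not exist when a certain invariant is positive. Theorem \ref{main} describes them when they do exist.

\medskip
A discrete dichotomy of similar shape is due to Margolis \cite{Ma}. If a one-relator group has an infinite, finitely presented subgroup of infinite index which is commensurable with all its conjugates, then the group is a generalized Baumslag--Solitar group or is virtually free-by-cyclic. Proposition \ref{example} shows that in our setting one cannot expect a finitely generated normal fibre, even in an open subgroup.

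\medskip
We have left two questions undecided. Must a subgroup of type (ii) in Theorem \ref{main} contain a nontrivial normal subgroup of $\Gamma$? And if $\Gamma$ and $H$ are as in that theorem, but $H\cap gHg^{-1}\neq1$ is assumed only for $g$ in some nonempty open set, must $H$ be s-normal in an open subgroup?

\end{document}
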